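\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ord}{ord}

\title[Frequency of summand minimality]{Frequency of summand minimality and typical excess of generalized Zeckendorf decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

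\begin{document}

\begin{abstract}
Cordwell, Hlavacek, Huynh, Miller, Peterson and Truong Vu showed that the generalized Zeckendorf decomposition (gzd) of every integer has the fewest possible summands exactly when the signature of the recurrence is weakly decreasing. We sort all signatures into five explicit types, according to how often the gzd is minimal. The number of $m<X$ with minimal gzd is respectively $X$, asymptotic to $\delta X$ with $0<\delta<1$, of order $X/\log X$, of order $X/(\log X)^2$, and between $X^\delta$ and $X^{1-\delta}$. The number of superfluous summands has a limiting distribution in the second type, has an explicit multiple of $\log\log m$ as its normal order in the third and fourth, and is typically of order $\log m$ in the fifth. The method for the fifth type needs no recurrence. It determines exactly those $\beta>1$ for which the greedy algorithm is almost never optimal in any integer sequence with $U_{n+1}/U_n\to\beta$.
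\end{abstract}

\maketitle

\section{Introduction}

The base-$d$ representation of an integer uses as few powers of $d$ as possible, and the Zeckendorf decomposition \cite{Ze} uses as few Fibonacci numbers as possible. One may ask how much of this economy survives in other number systems. We consider the question for $\beta$-expansions and for number systems built from linear recurrences.

For real $\beta>1$, the \textit{$\beta$-expansion} of $x\geq0$ is the representation of $x$ as a sum of integer powers of $\beta$ found by the greedy algorithm \cite{Re}. Parry \cite{Pa} showed that these expansions are governed by the string $d(1,\beta)=(a_1,a_2,\dots)$, which is obtained by greedily writing $1=a_1\beta^{-1}+a_2\beta^{-2}+\cdots$.

A \textit{signature} is a string $\sigma=(c_1,\dots,c_t)\neq(1)$ of non-negative integers with $c_1,c_t\geq1$. Its \textit{positive linear recurrence sequence (PLRS)} is given by $H_0=1$, $H_n=0$ for $n<0$, and $H_n=c_1H_{n-1}+\dots+c_tH_{n-t}$ for $n\geq1$. Every $m\in\N_0$ can be written in exactly one way as a sum of terms $H_0,H_1,\dots$ so that the string of coefficients, read downwards to index $0$, splits into blocks $(c_1,\dots,c_{i-1},j)$ with $0\leq j<c_i$ (see \cite{HW}, and also \cite{MW}). This is the \textit{generalized Zeckendorf decomposition (gzd)} of $m$.

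Let $s(m)$ be the number of summands in the gzd, counted with multiplicity, and let $s^*(m)$ be the least number of terms of $H$ with sum $m$. We set
$$E(m)\ :=\ s(m)-s^*(m),\qquad N(X)\ :=\ \#\{0\leq m<X: E(m)=0\},$$
and call $E(m)$ the \textit{excess} of $m$. Our starting point is the following theorem of Cordwell, Hlavacek, Huynh, Miller, Peterson and Truong Vu.

\begin{theorem}[Theorem 1.1 of \cite{CHHMPT}]\label{thm_source}
We have $E(m)=0$ for all $m$ if and only if $c_1\geq c_2\geq\dots\geq c_t$.
\end{theorem}

For any other signature, Theorem \ref{thm_source} guarantees only one integer with positive excess, and Question 3 of \cite{CHHMPT} asks for a description of all such integers. We answer the quantitative form of that question for every signature. Given a signature $a=(a_1,\dots,a_r)$ and $k\geq1$, we write
$$a^-\ :=\ (a_1,\dots,a_{r-1},a_r-1),\qquad a^{[k]}\ :=\ (a^-)^{k-1}a,$$
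where products and powers denote concatenation. Let $\pi:=(1,0,0,0,1)$. We say that $\sigma$ is of
\begin{itemize}
\item \textit{type I} if it is weakly decreasing;
\item \textit{type II} if $\sigma=(d)^{[k]}=(d-1,\dots,d-1,d)$ with $d,k\geq2$;
\item \textit{type III} if $\sigma=a^{[k]}$ with $k\geq2$ and $a$ weakly decreasing of length at least two, or if $\sigma=\pi^{[k]}$ with $6\nmid k$;
\item \textit{type IV} if $\sigma=\pi^{[k]}$ with $6\mid k$;
\item \textit{type V} otherwise.
\end{itemize}
For instance $(1,1)$, $(1,2)$, $(1,0,1,1)$, $\pi^{[6]}$ and $(1,0,1)$ are of types I to V, in that order. Let $\beta$ be the positive root of $x^t-c_1x^{t-1}-\dots-c_t$, and let $\mu=\mu(\sigma)>0$ be the mean digit of the gzd, which is given by Equation \eqref{eqn_mu}. Our main result is the following.

\begin{theorem}\label{thm_main}
Let $\sigma$ be a signature which is not of type I.
\begin{enumerate}
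\item If $\sigma$ is of type II, then each set $\{m:E(m)=j\}$ has a natural density $\delta_j$, and $\sum_j\delta_j=1$. Moreover $N(X)\sim\delta_0X$ with $0<\delta_0<1$.
\item If $\sigma$ is of type III, then $N(X)\asymp X/\log X$, and $E(m)$ has normal order $\mu\log_\beta\log m$.
\item If $\sigma$ is of type IV, then $N(X)\asymp X/(\log X)^2$, and $E(m)$ has normal order $2\mu\log_\beta\log m$.
\item If $\sigma$ is of type V, then there is a $\delta>0$ such that $X^\delta\ll N(X)\ll X^{1-\delta}$, and such that $E(m)\geq\delta\log X$ for all but $O(X^{1-\delta})$ integers $m<X$.
\end{enumerate}
\end{theorem}

Here $E$ has \textit{normal order} $f$ if, for every $\varepsilon>0$, the set of $m$ with $|E(m)-f(m)|>\varepsilon f(m)$ has density zero. Since $s(m)=O(\log X)$ for $m<X$, the bound on $E(m)$ in (4) has the right order. Since $s(m)\gg\log m$ for almost all $m$ (see Lemma \ref{lemma_many}), we obtain the following.

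\begin{corollary}
The gzd has the fewest possible summands on a set of upper density one if and only if $\sigma$ is of type I, and on a set of positive upper density if and only if $\sigma$ is of type I or II. We have $s(m)\sim s^*(m)$ along a set of density one if and only if $\sigma$ is not of type V.
\end{corollary}

The string $\pi$ enters because it is $d(1,\rho)$ for the real root $\rho\approx1.3247$ of $x^3-x-1$. Let $\M$ be the countable set consisting of $\rho$ and of all $\beta>1$ with $d(1,\beta)$ weakly decreasing; the latter bases were studied by Frougny and Solomyak \cite{FS}. The next result is contained in the proof of Theorem 1 of Dettmann \cite{De}. As that theorem is phrased in terms of mean digits, we include the short argument in Appendix \ref{appendix_real}.

\begin{theorem}[Dettmann]\label{thm_real}
We have $\beta\in\M$ if and only if, for every $K$, every sum of $K$ integer powers of $\beta$ has at most $K$ summands in its $\beta$-expansion.
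\end{theorem}

For $\beta\notin\M$ satisfying one of three further conditions, Dettmann also constructs a real number having a representation of smaller mean digit than its $\beta$-expansion. Our method for type V removes those conditions, replaces one number by almost all numbers, and applies to integer sequences which satisfy no recurrence. By a \textit{coin system of ratio $\beta$} we mean a sequence of integers $1=U_0<U_1<\cdots$ with $U_{n+1}/U_n\to\beta$.

\begin{theorem}\label{thm_coin}
Let $\beta>1$.
\begin{enumerate}
\item If $\beta\notin\M$, then for every coin system of ratio $\beta$ there is a $\delta>0$ such that, for all but $O(X^{1-\delta})$ integers $m<X$, the greedy representation of $m$ has at least $\delta\log X$ more summands than necessary.
\item If $\beta\notin\M$, then there are constants $\lambda<\mu$ such that, for Lebesgue almost every $x\in[0,1)$, the $\beta$-expansion of $x$ has mean digit $\mu$, while $x=\sum_{i\geq1}x_i\beta^{-i}$ for some bounded sequence of $x_i\in\N_0$ with $\limsup_n(x_1+\dots+x_n)/n\leq\lambda$.
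\item If $\beta\in\M$, then there is a coin system of ratio $\beta$ in which every greedy representation has the fewest possible summands.
\end{enumerate}
\end{theorem}

Part (3) shows that the range of $\beta$ in (1) cannot be enlarged. It follows quickly from the criterion of Magazine, Nemhauser and Trotter \cite{MNT}, which P\'erez-Ros\'es \cite{PR} applied in the same way to second-order recurrences, and from the work of Catral, Ford, Harris, Miller and Nelson \cite{CFHMN} on the Fibonacci Quilt sequence. Minimal representations with digits of both signs in Pisot bases have been studied by means of automata in \cite{FSt,GS}. Our digits are non-negative, and $\beta$ need not be a Pisot number.

In Section \ref{section_prelim} we attach an expansion of real numbers to each signature, and show that it fails to be minimal exactly in type V. In Section \ref{section_generic} we turn a single such failure into an efficient covering of the unit interval, which yields Theorem \ref{thm_main}(4) and Theorem \ref{thm_coin}. In types II, III and IV the only source of savings is the small difference between $H$ and a geometric progression, and Section \ref{section_prelim_2} collects what we need to measure it. In Section \ref{section_loglog} we show that in types III and IV the last digits of a typical gzd can be absorbed into the earlier ones at no cost. In type II each unit absorbed has a cost, and this leads to the limit law of Section \ref{section_limit}.

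\section{Preliminaries}\label{section_prelim}

Constants may depend on $\beta$ and on the signature or coin system at hand. We let $M\geq\beta$ be an integer bounding all entries of the signatures in use.

\subsection{Words and real expansions}

A \textit{word} is a finite string $w=(w_1,\dots,w_L)$ of non-negative integers. We write
$$\ell(w):=L,\qquad |w|:=\sum_iw_i,\qquad [w]:=\sum_iw_i\beta^{-i},\qquad I(w):=\big[\,[w],\,[w]+\beta^{-L}\big).$$

\begin{definition}
A \textit{$\beta$-signature} is a bounded sequence $c=(c_1,c_2,\dots)$ in $\N_0$ with $c_1\geq1$ and $\sum_ic_i\beta^{-i}=1$. Its \textit{blocks} are the words $(c_1,\dots,c_{i-1},j)$ with $0\leq j<c_i$. A finite concatenation of blocks is a \textit{$c$-word}.
\end{definition}

Both $d(1,\beta)$ and the signature of a PLRS (followed by zeros) are $\beta$-signatures. The intervals $I(b)$, with $b$ a block, partition $[0,1)$. From left to right the numbers $\ell(b)$ weakly increase, and each value occurs at most $M$ times. Likewise the intervals $I(ub)$ partition $I(u)$. Thus each $x\in[0,1)$ is represented by a unique infinite concatenation of blocks $b_1b_2\cdots$ with $x\in I(b_1\cdots b_j)$ for all $j$. We call it the \textit{$c$-expansion} of $x$, and we let $s_c(x)\leq\infty$ be the sum of its digits.

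Under Lebesgue measure the blocks $b_1,b_2,\dots$ are independent, and each equals $b$ with probability $\beta^{-\ell(b)}$. By the strong law of large numbers, almost every $c$-expansion has mean digit
\begin{equation}\label{eqn_mu}
\mu(c)\ :=\ \frac{\sum_b|b|\,\beta^{-\ell(b)}}{\sum_b\ell(b)\,\beta^{-\ell(b)}},
\end{equation}
where both sums run over the blocks of $c$.

\begin{definition}
We call $c$ \textit{$\beta$-minimal} if $s_c([v])\leq|v|$ for every word $v$ with $[v]<1$. The \textit{tails} of $c$ are the numbers $\tau_i:=\sum_{j\geq1}c_{i+j}\beta^{-j}$, and we call $c$ \textit{greedy} if $\tau_i\leq1$ for all $i\geq0$.
\end{definition}

The string $d(1,\beta)$ is the only $\beta$-signature with $\tau_i<1$ for all $i\geq1$. In particular $\pi$ and all weakly decreasing signatures are of the form $d(1,\beta)$. When $a=d(1,\beta)$ is finite, we let $a^{[\infty]}:=a^-a^-\cdots$. The strings $a^{[k]}$ appear in Hollander's work \cite{Ho} on greedy numeration systems. The proof of part (3) below adapts Proposition 6.1 of \cite{CHHMPT}.

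\begin{lemma}\label{lemma_greedy}
Let $c$ be a $\beta$-signature and let $a=d(1,\beta)$.
\begin{enumerate}
\item The sequence $c$ is greedy if and only if $c=a$, or $a$ is finite and $c=a^{[k]}$ with $1\leq k\leq\infty$.
\item If $c$ is greedy, then $c$-expansions are $\beta$-expansions.
\item If $c$ is not greedy, then it is not $\beta$-minimal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $[a^-]+\beta^{-\ell(a)}=1$, every tail of $a^{[k]}$ is a tail of $a$. Conversely, suppose $c\neq a$ is greedy, and let $r\geq1$ be least with $\tau_r=1$. Then $(c_1,\dots,c_{r-1},c_r+1)$ has value $1$ and its tails of positive index are less than $1$, so it equals $a$. Thus $c$ is $a^-$ followed by another greedy $\beta$-signature, and we iterate.

(2) Suppose position $j$ of the $c$-expansion of $x$ lies $i$ places into a block of length greater than $i$, where $i\geq0$. The digits after position $j$ then have value less than $\tau_i\beta^{-j}\leq\beta^{-j}$. These inequalities characterize the $\beta$-expansion.

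(3) Suppose $\tau_i>1$ and let $v=(c_1,\dots,c_{i-1},c_i+1)$. Then $[(c_1,\dots,c_i)]<[v]<1$, so the first block of $[v]$ has length greater than $i$. The expansion of $[v]$ therefore begins with $c_1,\dots,c_i$. Its remaining digits write $\beta^{-i}$ as a sum of smaller powers, which takes at least two of them. Hence $s_c([v])>|v|$.
\end{proof}

Combining Lemma \ref{lemma_greedy} with Theorem \ref{thm_real} gives the following.

\begin{corollary}\label{cor_types}
The signature of a PLRS is $\beta$-minimal if and only if it is not of type V. The string $d(1,\beta)$ is $\beta$-minimal if and only if $\beta\in\M$.
\end{corollary}

\begin{remark}\label{remark_blocks}
The blocks of $a^{[k]}$ are the words $(a^-)^jb$, where $0\leq j<k$ and $b\neq a^-$ is a block of $a$, together with $(a^-)^k$ if $k$ is finite. In particular, an $a$-word followed by $(0)$ is an $a^{[k]}$-word.
\end{remark}

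\subsection{Blocks and integers}\label{section_integers}

Let $U$ be a PLRS or a coin system. For a coin system, $s(m)$ denotes the number of summands in the greedy representation. In both cases $s^*(m)$ is the least possible number of summands, so $s^*(m+m')\leq s^*(m)+s^*(m')$. For $n\geq\ell(w)$ we put $[w]_n:=\sum_iw_iU_{n-i}$.

For each $n\geq1$ we have a word $c^{(n)}$ of length $n$ with $[c^{(n)}]_n=U_n$. For a PLRS it consists of the first $n$ entries of $(c_1,\dots,c_t,0,0,\dots)$. For a coin system it is the greedy representation of $U_n$ by $U_{n-1},\dots,U_0$, so that its entries are bounded uniformly in $n$ and
\begin{equation}\label{eqn_coin_tail}
\sum_{j>i}c^{(n)}_jU_{n-j}\ <\ U_{n-i}\qquad(1\leq i\leq n).
\end{equation}
As $b$ runs over the blocks of $c^{(n)}$, the intervals $\big[\,[b]_n,[b]_n+U_{n-\ell(b)}\big)$ partition $[0,U_n)$, and
\begin{equation}\label{eqn_split}
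s([b]_n+m)\ =\ |b|+s(m)\qquad(0\leq m<U_{n-\ell(b)}).
\end{equation}
For a coin system this follows from \eqref{eqn_coin_tail}. For a PLRS, iterating the partition shows that $w\mapsto[w]_n$ is a bijection from the $\sigma$-words of length $n$ to the integers in $[0,H_n)$. The word $w$ is the gzd of $[w]_n$, which gives \eqref{eqn_split}.

We say that a property holds for \textit{nearly all} $m<U_n$ if it fails for $O(U_ne^{-\gamma n})$ of them, for some $\gamma>0$ independent of $n$.

\section{Failure of $\beta$-minimality implies logarithmic excess}\label{section_generic}

\subsection{A covering of the unit interval}

A \textit{pair} $(v,L)$ consists of a word $v$ and an integer $L\geq1$, not necessarily equal to $\ell(v)$. Its \textit{interval} is $\big[\,[v],[v]+\beta^{-L}\big)$. A number in this interval can be reduced below $\beta^{-L}$ at the cost of $|v|$ summands. For a countable family $\F$ of pairs, we define
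$$P_\F(\theta,\lambda)\ :=\ \sum_{(v,L)\in\F}\beta^{-L}e^{\theta(|v|-\lambda L)}.$$

\begin{remark}\label{remark_derivative}
Suppose that $\sum_\F\beta^{-L}=1$, that $|v|=O(L)$, and that the number of pairs with a given $L$ is bounded by a polynomial in $L$. Then $P_\F(\cdot,\lambda)$ is analytic near $0$, where it has value $1$ and derivative $\sum_\F\beta^{-L}(|v|-\lambda L)$.
\end{remark}

\begin{proposition}\label{prop_cover}
Suppose the $\beta$-signature $c$ is not $\beta$-minimal. Then there are $\theta>0$, $0<\lambda<\mu(c)$, and a finite family $\F$ of pairs, such that the interiors of their intervals cover $(0,1]$ and $P_\F(\theta,\lambda)<1$.
\end{proposition}

A single saving may be lost later, because it changes the remainder which is still to be expanded. The first of the next two lemmas produces arbitrarily large savings, and the second shows that the later loss is bounded on average.

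\begin{lemma}\label{lemma_saving}
Suppose $c$ is not $\beta$-minimal. There is a constant $C$ such that for every $K\in\N$ there are a $c$-word $u$ and a word $v$ with
$$|u|\ \geq\ |v|+K\qquad\text{and}\qquad0\ \leq\ [u]-[v]\ \leq\ C\beta^{-\ell(u)}.$$
\end{lemma}

\begin{proof}
Choose $v$ with $x=[v]<1$ and $s_c(x)>|v|$. If $s_c(x)$ is finite, then after appending zeros we have a $c$-word $u$ with $\ell(u)=\ell(v)$, $[u]=[v]$ and $|u|>|v|$. The words $u^K$ and $v^K$ are as required.

Now suppose $s_c(x)=\infty$. Let $u_j$ consist of the first $j$ blocks of $x$, and let $R_j$ be the right endpoint of $I(u_j)$. Since $0<R_j-x\leq\beta^{-j}$, there are infinitely many $j$ with $R_{j+1}-x\leq\beta^{-1/2}(R_j-x)$, or equivalently
$$R_{j+1}-x\ \leq\ \frac{R_j-R_{j+1}}{\beta^{1/2}-1}.$$
For such $j$ we have $R_{j+1}<R_j$, so there is a block $b$ for which $u=u_jb$ satisfies $[u]=R_{j+1}$. The interval $[R_{j+1},R_j)$ is a union of intervals $I(u_jb')$ with $\ell(b')\geq\ell(b)$, and so its length is at most $M\beta^{-\ell(u)}/(1-\beta^{-1})$. Hence $0<[u]-[v]\leq C\beta^{-\ell(u)}$ with $C$ independent of $j$. Finally $|u|\geq|u_j|\to\infty$, while $v$ is fixed.
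\end{proof}

\begin{lemma}\label{lemma_tiling}
For every $C$ there is a $C'$ with the following property. If $0\leq y\leq C$, then $(y,y+1)$ is a disjoint union of intervals $[z,z+\beta^{-i})$ with $i\in\N_0$, where each $z$ is a sum of at most $C'(i+1)$ integer powers of $\beta$, and each $i$ occurs at most $C'(i+1)$ times.
\end{lemma}

\begin{proof}
For $j\geq0$, truncate the $\beta$-expansion of $y$ after the place $\beta^{-j}$ and add $\beta^{-j}$. The result $y_j$ is a sum of $O(j+1)$ powers, and $y<y_j\leq y+\beta^{-j}$. Both properties survive when we replace $y_j$ by $\min_{i\leq j}y_i$. With $y_{-1}=y+1$, the possibly empty intervals $[y_j,y_{j-1})$ for $j\geq0$ then partition $(y,y+1)$.

The $j$th interval has length less than $\beta^{-j+1}$. The $\beta$-expansion of this length thus uses only powers $\beta^{-i}$ with $i\geq j$, each at most $M$ times. Starting from $y_j$, we lay intervals with these lengths end to end in decreasing order. An interval of length $\beta^{-i}$ arises only for $j\leq i$, and its left endpoint is $y_j$ plus at most $M(i+1)$ powers.
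\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_cover}]
Write $\mu=\mu(c)$. Take $C$ and $C'$ from the two lemmas, and let $C''=(C')^2\sum_{i\geq0}(i+1)^2\beta^{-i}$. Apply Lemma \ref{lemma_saving} with $K>C''$. Suppose the resulting word $u$ has $B$ blocks and length $L_0$.

We begin with the family of all pairs $(w,\ell(w))$ in which $w$ is a $c$-word with $B$ blocks. Their intervals partition $[0,1)$, and Equation \eqref{eqn_mu} gives
\begin{equation}\label{eqn_zero_drift}
\sum_w\beta^{-\ell(w)}\big(|w|-\mu\ell(w)\big)\ =\ 0.
\end{equation}
The interior of $I(u)$ is $[v]+\beta^{-L_0}(y,y+1)$ for some $y\in[0,C]$. By Lemma \ref{lemma_tiling}, it is partitioned by the intervals of pairs $(v',L_0+i)$ with $|v'|\leq|v|+C'(i+1)$, at most $C'(i+1)$ of them for each $i$. We replace $(u,L_0)$ by these pairs, and call the new family $\F_0$. The new pairs satisfy
$$\sum\beta^{-L_0-i}\big(|v'|-\mu(L_0+i)\big)\ \leq\ \beta^{-L_0}\big(|v|+C''-\mu L_0\big)\ <\ \beta^{-L_0}\big(|u|-\mu L_0\big).$$
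By \eqref{eqn_zero_drift}, the derivative in Remark \ref{remark_derivative} is therefore negative for $\F_0$ when $\lambda=\mu$, and hence also for some $\lambda\in(0,\mu)$. We fix $\theta>0$ so small that $P_{\F_0}(\theta,\lambda)<1$ and $e^{\theta M}<\beta$.

The interiors of the intervals of $\F_0$ miss only countably many points of $(0,1]$. Let $x$ be one of them, and fix $j\in\N$ with $\beta^j\geq2$. For large $L$, let $w$ be the first $L$ digits of the $\beta$-expansion of $x-\beta^{-L}$. Then $x$ is interior to the interval of $(w,L-j)$, and this pair contributes at most $\beta^{j-L}e^{\theta ML}$, which tends to $0$ as $L\to\infty$. We may therefore add one such pair for each missed point, and also one pair $((0),L)$ with $L$ large, while keeping the sum below $1$. The last pair covers $(0,\beta^{-L})$, and by compactness finitely many of the others cover $[\beta^{-L},1]$.
\end{proof}

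\subsection{From coverings to integers}

Let $U$ be a PLRS or a coin system, with $U_{n+1}/U_n\to\beta$. The next lemma is a form of the usual exponential moment bound.

\begin{lemma}\label{lemma_moment}
Let $f:\N_0\to\mathbb{R}$, $\theta>0$ and $\lambda\in\mathbb{R}$. Suppose that for every large $n$, the interval $[0,U_n)$ is covered by finitely many intervals $[A_j,A_j+U_{n-L_j})$ with $A_j\in\N_0$ and $1\leq L_j\leq n$. Suppose also that there are numbers $k_j$ with $f(A_j+m)\leq k_j+f(m)$ for $0\leq m<U_{n-L_j}$, and with
\begin{equation}\label{eqn_moment}
\sum_j\frac{U_{n-L_j}}{U_n}\,e^{\theta(k_j-\lambda L_j)}\ \leq\ 1.
\end{equation}
Then for every $\lambda'>\lambda$ we have $f(m)\leq\lambda'n$ for nearly all $m<U_n$.
\end{lemma}

\begin{proof}
Let $Z_n=U_n^{-1}\sum_{m<U_n}e^{\theta(f(m)-\lambda n)}$. For large $n$,
$$Z_n\ \leq\ \sum_j\frac{U_{n-L_j}}{U_n}\,e^{\theta(k_j-\lambda L_j)}Z_{n-L_j}\ \leq\ \max_{i<n}Z_i.$$
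Thus $Z_n$ is bounded. The proportion of $m<U_n$ with $f(m)>\lambda'n$ is at most $Z_ne^{-\theta(\lambda'-\lambda)n}$.
\end{proof}

In the next two lemmas, $c$ denotes $\sigma$ if $U$ is a PLRS, and $d(1,\beta)$ if $U$ is a coin system.

\begin{lemma}\label{lemma_few}
If $c$ is not $\beta$-minimal, then there is a $\lambda'<\mu(c)$ such that $s^*(m)\leq\lambda'n$ for nearly all $m<U_n$.
\end{lemma}

\begin{proof}
Take $\F$, $\theta$ and $\lambda$ from Proposition \ref{prop_cover}, and consider the intervals $\big[\,[v]_n,[v]_n+U_{n-L}\big)$ for $(v,L)\in\F$. After division by $U_n$, their endpoints converge to those of the intervals of $\F$. One of them begins exactly at $0$, and a finite open cover of a compact interval remains a cover when the endpoints move slightly. Hence they cover $[0,U_n)$ for large $n$. We have $s^*([v]_n+m)\leq|v|+s^*(m)$, and the sum in \eqref{eqn_moment} tends to $P_\F(\theta,\lambda)<1$. Now apply Lemma \ref{lemma_moment} with any $\lambda'\in(\lambda,\mu(c))$.
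\end{proof}

\begin{lemma}\label{lemma_many}
For every $\lambda'<\mu(c)$, we have $s(m)\geq\lambda'n$ for nearly all $m<U_n$.
\end{lemma}

\begin{proof}
Choose $\lambda>0$ with $\lambda'<\lambda<\mu(c)$. For a $\beta$-signature $c'$, let
$$Q(c')\ :=\ \sum_b\beta^{-\ell(b)}e^{-\theta(|b|-\lambda\ell(b))},$$
summed over its blocks. By Remark \ref{remark_derivative} we may fix $\theta>0$ with $Q(c)<1$ and $e^{\theta\lambda}<\beta^{1/2}$. Let $Q_n$ be the same sum over the blocks of $c^{(n)}$, with $U_{n-\ell(b)}/U_n$ in place of $\beta^{-\ell(b)}$. By \eqref{eqn_split} and Lemma \ref{lemma_moment}, applied to $-s$ and $-\lambda$, it suffices to show that $Q_n\leq1$ for large $n$. For a PLRS this is clear, as $Q_n\to Q(c)$.

For a coin system, every increasing sequence of indices $n$ has a subsequence along which $c^{(n)}$ converges entrywise to some $c'$. We have $U_{n-i}/U_n\ll\beta^{-i/2}$ uniformly for $i\leq n$. Dominated convergence and \eqref{eqn_coin_tail} therefore show that $c'$ is a greedy $\beta$-signature, and that $Q_n\to Q(c')$ along the subsequence. By Lemma \ref{lemma_greedy}, either $c'=c$, or $c$ is finite and $c'=c^{[k]}$. In the second case let $q$ be the term of $Q(c)$ belonging to the block $c^-$. Remark \ref{remark_blocks} gives
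$$Q(c')\ =\ \frac{Q(c)-q}{1-q}\,(1-q^k)+q^k\ <\ 1,$$
where $q^\infty=0$. Thus $Q(c')<1$ in both cases, and so $Q_n<1$ for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_main}(4) and \ref{thm_coin}(1)]
In both settings $c$ is not $\beta$-minimal, by Corollary \ref{cor_types}. Lemmas \ref{lemma_few} and \ref{lemma_many} give $s(m)-s^*(m)\gg n$ for nearly all $m<U_n$. If $U_{n-1}<X\leq U_n$, then $U_n\ll X$ and $n\sim\log_\beta X$. This proves everything except the lower bound for $N(X)$.

A minimal representation of an integer $m<H_n$ uses only indices below $n$, and has at most $Mn$ summands. The number of such representations which use at most $\varepsilon n$ distinct indices is at most $\sum_{j\leq\varepsilon n}\binom nj\binom{Mn}j$. For a small fixed $\varepsilon>0$ and large $n$, this is less than $H_n$. Hence some $m<H_n$ has a minimal representation with more than $\varepsilon n$ distinct indices. Among these we choose a set $J$ of at least $\varepsilon n/t-1$ indices, all at least $t$ and all congruent modulo $t$.

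Any part of a minimal representation is minimal. The word $(1,0,\dots,0)$ of length $t$ is a $\sigma$-word. Thus for every $J'\subset J$, the sum $\sum_{j\in J'}H_j$ is a gzd with no excess, and $N(H_n)\geq2^{\varepsilon n/t-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_coin}(2)]
Let $c=d(1,\beta)$ and $\mu=\mu(c)$. We have already seen that almost every $\beta$-expansion has mean digit $\mu$. Take $\F$, $\theta$ and $\lambda$ from Proposition \ref{prop_cover}, and order $\F$. Given $x\in[0,1)$, choose the first pair $(v_1,L_1)$ whose interval contains $x$, replace $x$ by $\beta^{L_1}(x-[v_1])$, and repeat. This gives
$$x\ =\ \sum_{i\geq1}\beta^{-(L_1+\dots+L_{i-1})}[v_i],$$
a representation whose digits are bounded because $\F$ is finite. The set of $x$ with prescribed first $j$ pairs has measure at most $\beta^{-(L_1+\dots+L_j)}$. So the set on which $\sum_{i\leq j}(|v_i|-\lambda L_i)\geq0$ has measure at most $P_\F(\theta,\lambda)^j$. By the Borel--Cantelli lemma, almost every $x$ has $\sum_{i\leq j}|v_i|<\lambda\sum_{i\leq j}L_i$ for all large $j$. If $j$ is least with $L_1+\dots+L_j\geq n$, then only $v_1,\dots,v_j$ contribute to the first $n$ digits, whose sum is therefore at most $\lambda n+O(1)$.
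\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_coin}(3)]
The Fibonacci Quilt sequence $1,2,3,4,5,7,9,12,\dots$ has ratio $\rho$. By Theorem 1.16 of \cite{CFHMN}, the greedy algorithm for it is optimal when modified to write a remainder of $6$ as $4+2$. The unmodified algorithm writes $5+1$, and so is optimal too.

Now let $d(1,\beta)=(a_1,a_2,\dots)$ be weakly decreasing, and put $U_n=a_1U_{n-1}+\dots+a_nU_0+1$. The generating function $(1-z)^{-1}(1-\sum_ia_iz^i)^{-1}$ has a simple pole at $1/\beta$ and no other singularity in $|z|\leq1/\beta$, so $U$ has ratio $\beta$. We have $U_{n+1}>a_1U_n$ and
$$(a_1+1)U_n-U_{n+1}\ =\ \sum_{i=1}^n(a_i-a_{i+1})U_{n-i},$$
which is a sum of at most $a_1$ terms of $U$. The criterion of \cite{MNT} (see Theorem 2.1 of \cite{AA}) states the following. If the greedy algorithm is optimal for $U_0,\dots,U_n$ and $q=\lceil U_{n+1}/U_n\rceil$, then it is optimal for $U_0,\dots,U_{n+1}$ exactly when $qU_n-U_{n+1}$ is a sum of fewer than $q$ of the earlier terms. Here $q=a_1+1$, and the result follows by induction.
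\end{proof}

\section{Further preliminaries}\label{section_prelim_2}

From now on $\sigma=a^{[k]}$ is of type II, III or IV, with $a=(a_1,\dots,a_r)$ and $t=kr$.

\subsection{The generating function}

Let $A(z)=\sum_ia_iz^i$. Then
$$1-\sum_ic_iz^i\ =\ (1-A(z))(1+z^r+\dots+z^{(k-1)r}),$$
and so
\begin{equation}\label{eqn_gf}
H(z)\ :=\ \sum_{n\geq0}H_nz^n\ =\ \frac{1-z^r}{(1-A(z))(1-z^{kr})}.
\end{equation}
If $a$ is weakly decreasing, then by a theorem of Brauer \cite{Br} the simple zero $1/\beta$ is the only zero of $1-A(z)$ with $|z|\leq1$. If $a=\pi$, then
\begin{equation}\label{eqn_plastic}
1-A(z)\ =\ 1-z-z^5\ =\ (1-z+z^2)(1-z^2-z^3),
\end{equation}
and the only further zeros with $|z|\leq1$ are the two primitive sixth roots of unity. These are double poles of $H(z)$ exactly when $6\mid k$. Let $\nu=2$ in type IV, and $\nu=1$ otherwise. By partial fractions, there is a $\kappa>0$ with
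\begin{equation}\label{eqn_binet}
H_n\ =\ \kappa\beta^n+O\big((n+1)^{\nu-1}\big).
\end{equation}

\subsection{A random model for the gzd}

Let $b_1,b_2,\dots$ be independent blocks of $\sigma$, each equal to $b$ with probability $\beta^{-\ell(b)}$. Form the left-infinite string $\cdots b_3b_2b_1$, with its last digit at index $0$. Each $\sigma$-word of length $n$ has probability $\beta^{-n}$ of being $b_j\cdots b_1$ for some $j$, and these events are disjoint. Since $H_n\asymp\beta^n$, we have the following.

\begin{remark}\label{remark_model}
The proportion of $m<H_n$ whose gzd has a given property is at most a constant times the probability that some $b_j\cdots b_1$ has length $n$ and has that property.
\end{remark}

\begin{lemma}\label{lemma_pattern}
Fix a non-empty $\sigma$-word $u$, a residue class modulo $q$, and $0\leq\alpha<\alpha'\leq1$. There is a $\gamma>0$ such that, for nearly all $m<H_n$, the gzd of $m$ contains at least $\gamma n$ disjoint copies of $u$ which occupy indices in $[\alpha n,\alpha'n)$ and begin at an index in the given class.
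\end{lemma}

\begin{proof}
Append zeros to $u$ so that its length is $1$ modulo $q$. Every copy of $u^q$ then contains a copy of $u$ in each class, so we may assume $q=1$. Suppose $u$ has $B$ blocks. In the random string, start from the first boundary between blocks at or above $\alpha n$, and collect the subsequent blocks in groups of $B$. The first $(\alpha'-\alpha)n/(Bt)-O(1)$ groups lie in the required range. They are independent, and each equals $u$ with probability $\beta^{-\ell(u)}$. The claim follows from Chernoff's inequality and Remark \ref{remark_model}.
\end{proof}

\section{Free exchanges imply doubly logarithmic excess}\label{section_loglog}

In this section $\sigma$ is of type III or IV, and $n$ is large. Let $W_j(m)$ be the sum of the digits of index less than $j$ in the gzd of $m$, and put
$$L\ :=\ \lfloor\nu\log_\beta n\rfloor.$$
We show that $E(m)$ is close to $W_L(m)$ for most $m<H_n$.

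Let $g\in\mathbb{Z}[z]$ satisfy $g(1)=0$, and let $g_i^+$ and $g_i^-$ be the positive and negative parts of its coefficients. If a representation contains the summands $\sum_ig_i^+H_{j-i}$, where $j\geq\deg g$, we may replace them by $\sum_ig_i^-H_{j-i}$. We call this an \textit{exchange at $j$}. It preserves the number of summands and increases the represented integer by $\Delta_j$, where
$$\sum_j\Delta_jz^j\ =\ -g(z)H(z).$$
We say that $g$ is \textit{usable} if $(g_0^+,g_1^+,\dots,g^+_{\deg g})$, followed by enough zeros, is a $\sigma$-word.

\begin{lemma}\label{lemma_exchange}
There is a usable $g$ with $\Delta_j=1$ for all $j$ in some residue class. In type IV there is also a usable $g$ with $\Delta_j=\alpha j+O(1)$ for all $j$ in some residue class, where $\alpha>0$.
\end{lemma}

\begin{proof}
First let $a$ be weakly decreasing, so that $r,k\geq2$. Take $g=(1-z)(1-A(z))$. Its positive part, followed by a zero, is
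$$(1,0,a_1-a_2,\dots,a_{r-1}-a_r,a_r,0).$$
Each displayed difference is less than $a_1$, and so is a block of $a$. Since $a_2\geq1$, both $(1,0)$ and $(a_r,0)$ are $a$-words. Thus $g$ is usable by Remark \ref{remark_blocks}. By \eqref{eqn_gf},
$$g(z)H(z)\ =\ \frac{1-z-z^r+z^{r+1}}{1-z^{kr}}.$$
As $1<r<r+1<kr$, we get $\Delta_j=1$ for $j\equiv1\pmod{kr}$.

Now let $a=\pi$, whose blocks are $(0)$ and $(1,0,0,0,0)$. By Remark \ref{remark_blocks}, both
\begin{align*}
g^{(1)}&\ =\ 1-z-z^4+z^9\ =\ (1-z^4)(1-z-z^5),\\
g^{(2)}&\ =\ 1-z-z^3+z^6\ =\ (1-z)(1+z^2)(1-z^2-z^3)
\end{align*}
are usable. Equations \eqref{eqn_gf} and \eqref{eqn_plastic} give
$$g^{(1)}H\ =\ \frac{1-z^4-z^5+z^9}{1-z^{5k}},\qquad g^{(2)}H\ =\ \frac{(1-z)(1+z^2)(1-z^5)}{(1-z+z^2)(1-z^{5k})}.$$
If $k\geq2$, then $g^{(1)}$ has $\Delta_j=1$ for $j\equiv4\pmod{5k}$. If $k=1$, then $g^{(2)}H=1-(z^3+z^4)/(1+z^3)$, so $g^{(2)}$ has $\Delta_j=1$ for $j\equiv3\pmod6$.

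Finally suppose $6\mid k$. Then $g^{(2)}H$ has double poles at the primitive sixth roots of unity $\zeta^{\pm1}$, and its other poles are simple and lie on the unit circle. Hence $\Delta_j=j\operatorname{Re}(\omega\zeta^j)+O(1)$ for some $\omega\neq0$, and $\operatorname{Re}(\omega\zeta^j)$ is positive on some class modulo $6$.
\end{proof}

\begin{example}
Let $\sigma=(1,1)^{[2]}=(1,0,1,1)$, so that $H=\{1,1,1,2,4,6,9,15,25,40,\dots\}$. The gzd of $50$ is $40+9+1$. The exchange at $9$ replaces $40+9$ by $25+25$, which is larger by one. The last summand is then no longer needed.
\end{example}

\begin{proposition}\label{prop_absorb}
There is a $C_0\in\N$ such that $E(m)\geq W_{L-C_0}(m)$ for nearly all $m<H_n$.
\end{proposition}

\begin{proof}
We claim that for some $\varepsilon>0$ and nearly all $m<H_n$, disjoint exchanges involving only indices above $\varepsilon n$ can increase the value of the gzd by any given integer $R\in[0,\varepsilon n^\nu]$.

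By Lemmas \ref{lemma_pattern} and \ref{lemma_exchange}, nearly all $m$ admit at least $\gamma n$ disjoint exchanges with $\Delta_j=1$ inside $[n/2,n)$. This proves the claim in type III. In type IV, fix $0<\eta<\min(1/2,\gamma/(2\alpha))$. For some $\gamma'>0$, nearly all $m$ also admit at least $\gamma'n$ disjoint exchanges of the second kind inside $[\eta n/2,\eta n)$. Each of these has $\alpha\eta n/4\leq\Delta_j\leq\gamma n$. Given $R\leq\gamma'\alpha\eta n^2/4$, we apply them one at a time until less than $\gamma n$ remains to be added, and we finish with exchanges of the first kind. The claim follows.

The digits of index less than $L-C_0$ represent an integer $R\ll\beta^{L-C_0}\leq\beta^{-C_0}n^\nu$. If $C_0$ is large, then $R\leq\varepsilon n^\nu$. We delete these digits and restore $R$ by exchanges, saving $W_{L-C_0}(m)$ summands.
\end{proof}

\begin{proposition}\label{prop_barrier}
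There is a $C_1\in\N$ with the following property. If $m<H_n$ and the gzd of $m$ has a block $(0)$ at an index $j$ with $L+C_1\leq j<n$, then $E(m)\leq W_j(m)$.
\end{proposition}

\begin{proof}
Write the gzd as $w=w'(0)w''$, where $w'$ and $w''$ are $\sigma$-words of lengths $p=n-j-1$ and $j$. Let $v$ be a word of length $n$ with $[v]_n=m$ and $|v|=s^*(m)$. We must show that $|v|\geq|w'|$.

Since $|v|\leq|w|\leq Mn$, Equation \eqref{eqn_binet} shows that $\kappa\beta^n[v]$ and $\kappa\beta^n[w]$ both equal $m+O(n^\nu)$. Hence $[v]-[w]=O(\beta^{-C_1-p})$. Also $0\leq[w]-[w']<\beta^{-p-1}$. For large $C_1$ we therefore have
$$\big|[v]-[w']\big|\ <\ \beta^{-p},$$
and in particular $[v]<1$. As $\sigma$ is $\beta$-minimal, it suffices to show that $s_\sigma([v])\geq|w'|$.

If $[v]\geq[w']$, then $[v]\in I(w')$ and its expansion begins with $w'$. Otherwise let $w'_i$ be the last non-zero digit of $w'$, so that $[w']-\beta^{-i}<[v]<[w']$. By Lemma \ref{lemma_greedy}, $\sigma$-expansions are $\beta$-expansions. The expansions of the two outer numbers are $(w'_1,\dots,w'_i-1)$ and $(w'_1,\dots,w'_i)$, followed by zeros, and the expansion of $[v]$ lies strictly between them lexicographically. It therefore begins with $(w'_1,\dots,w'_i-1)$ and has at least one more non-zero digit.
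\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(2) and (3)]
Since $H_{n+1}\ll H_n$, it suffices to consider $X=H_n$. By Proposition \ref{prop_barrier}, every $\sigma$-word of length $n-L-C_1-1$, followed by $L+C_1+1$ zeros, is a gzd with no excess. Thus
$$N(H_n)\ \geq\ H_{n-L-C_1-1}\ \gg\ H_nn^{-\nu}.$$
In the other direction, apart from the exceptions in Proposition \ref{prop_absorb}, $E(m)=0$ forces $W_{L-C_0}(m)=0$. Every block other than $(0)$ begins with a non-zero digit, so the last $L-C_0-t$ blocks of such an $m$ all equal $(0)$. By Remark \ref{remark_model}, the proportion of these $m$ is $O(\beta^{-L})=O(n^{-\nu})$. Hence $N(H_n)\asymp H_nn^{-\nu}$.

With probability tending to one, the random string has a block $(0)$ at an index between $L+C_1$ and $L+\sqrt L$. By the law of large numbers, the mean of its last $L$ digits tends to $\mu$ almost surely. Fix $\varepsilon>0$. Remark \ref{remark_model} and the two propositions now give $|E(m)-\mu L|\leq\varepsilon L$ for all but $o(H_n)$ integers $m<H_n$. Finally, $L=\nu\log_\beta\log m+O(1)$ whenever $\sqrt{H_n}<m<H_n$.
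\end{proof}

\section{Convergence in distribution of the excess in type II}\label{section_limit}

Let $\sigma=(d)^{[k]}$ with $d,k\geq2$. Equation \eqref{eqn_gf} becomes $H(z)=(1-z)/((1-dz)(1-z^k))$, which gives
\begin{equation}\label{eqn_type_two}
H_j-dH_{j-1}\ =\ \one_{k\mid j}-\one_{k\mid j-1},\qquad H_j-(d-1)\sum_{i<j}H_i\ =\ \one_{k\mid j}.
\end{equation}
For $x=\sum_ix_id^i$ written in base $d$, let $S(x)=\sum_ix_i$ and $\Phi(x)=\sum_ix_iH_i$. For $y\geq1$, let $\ord(y)$ be the largest $j$ with $d^j\mid y$. Then
\begin{equation}\label{eqn_steps}
S(y-1)-S(y)\ =\ (d-1)\ord(y)-1,\qquad\Phi(y)-\Phi(y-1)\ =\ \one_{k\mid\ord(y)}.
\end{equation}

By Remark \ref{remark_blocks}, the base-$d$ digits of $x$ form a $\sigma$-word exactly when $x$ lies in
$$\X\ :=\ \{x\in\N_0:k\mid\ord(x+1)\},$$
which is a set of positive density. For $x\in\X$ we have $s(\Phi(x))=S(x)$. By \eqref{eqn_steps}, $\Phi$ restricts to the increasing bijection from $\X$ to $\N_0$. Densities of sets of integers $m$ are thus relative densities in $\X$. We define
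$$G_j(x)\ :=\ S(x)-S(x+j)-(d-1)\big(\Phi(x+j)-\Phi(x)\big),\qquad G(x)\ :=\ \max_{j\geq0}G_j(x).$$
Note that $0\leq G(x)\leq S(x)$. By \eqref{eqn_steps}, $G_j(x)$ depends only on $\ord(x+1),\dots,\ord(x+j)$.

\begin{lemma}\label{lemma_tail}
The set of $x$ with $G_j(x)>0$ for some $j\geq J$ has upper density at most $\varepsilon_J:=\sum_{j\geq J}j\,d^{-j/2}$.
\end{lemma}

\begin{proof}
Let $j\geq1$ and $h=\max_{1\leq i\leq j}\ord(x+i)$. The digits of $x$ and $x+j$ agree above index $h$, and at index $h$ the digit of $x+j$ is the larger. Hence $S(x)-S(x+j)<(d-1)h$. Each $x+i$ which is not divisible by $d$ increases $\Phi$, so $\Phi(x+j)-\Phi(x)\geq\lfloor j/2\rfloor$. Thus $G_j(x)>0$ forces one of $x+1,\dots,x+j$ to be divisible by $d^{\lfloor j/2\rfloor+1}$. This happens for at most $j(Y+j)d^{-j/2}$ integers $x<Y$. Now sum over $j\geq J$.
\end{proof}

\begin{proposition}\label{prop_formula}
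We have $E(\Phi(x))\leq G(x)$ for all $x\in\X$, with equality outside a set of density zero.
\end{proposition}

\begin{proof}
Let $\Phi(x)=\sum_iv_iH_i$ be a minimal representation, and let $y=\sum_iv_id^i$. Suppose that $K$ ordinary base-$d$ carries turn the $v_i$ into the digits of $y$. Each carry removes $d-1$ summands, and by \eqref{eqn_type_two} it changes $\sum_iv_iH_i$ by at most one. Hence $K\geq|\Phi(y)-\Phi(x)|$, and
$$E(\Phi(x))\ \leq\ S(x)-S(y)-(d-1)|\Phi(y)-\Phi(x)|.$$
If $y\geq x$, the right side is $G_{y-x}(x)$. If $y<x$, then by \eqref{eqn_steps} it equals
$$\sum_{y<u\leq x}\Big(1-(d-1)\big(\ord(u)+\one_{k\mid\ord(u)}\big)\Big)\ \leq\ 0.$$
This proves the inequality.

Fix $J\geq1$. By Lemma \ref{lemma_tail}, outside a set of upper density at most $\varepsilon_J$ we have $G(x)=G_j(x)$ for some $j<J$. Put $y=x+j$ and $D=\Phi(y)-\Phi(x)<J$. Outside a further set of density zero, $y$ has non-zero digits at $J$ or more positive indices $i$ divisible by $k$. At $D$ of these indices we replace one copy of $H_i$ by $d$ copies of $H_{i-1}$. By \eqref{eqn_type_two}, the result represents $\Phi(y)-D=\Phi(x)$, and it has $S(y)+(d-1)D$ summands. So $E(\Phi(x))\geq G(x)$. Letting $J\to\infty$ completes the proof.
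\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(1)]
If none of $x+1,\dots,x+J$ is divisible by $d^T$, then both $\max_{j<J}G_j(x)$ and membership of $x$ in $\X$ depend only on $x$ modulo $d^T$. By Lemma \ref{lemma_tail}, the function $(\one_\X,G)$ therefore agrees with a periodic function outside a set of upper density at most $\varepsilon_J+Jd^{-T}$. This bound can be made arbitrarily small. By Proposition \ref{prop_formula}, the densities $\delta_j$ exist and sum to one.

If $\ord(x+1)=2k$, then $x\in\X$ and $G_1(x)=(d-1)(2k-1)-1>0$. Thus $\delta_0<1$. If $d^T\mid x$ with $T\geq1$, then $x\in\X$ and $G_j(x)=G_j(0)\leq0$ for all $j<d^T$. Hence $G$ vanishes on a subset of $\X$ of density at least $d^{-T}-\varepsilon_{d^T}$, which is positive for large $T$. Thus $\delta_0>0$.
\end{proof}

\begin{example}
For $\sigma=(1,2)$ we obtain the Jacobsthal numbers $1,1,3,5,11,21,\dots$. Take $x=15$. Then $\Phi(x)=10$ has gzd $5+3+1+1$, and $G_1(x)=2$. The proof of Proposition \ref{prop_formula} passes to $\Phi(16)=11$, and then replaces $11$ by $5+5$.
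\end{example}

\section{Concluding remarks}

Theorem \ref{thm_main} separates two ways in which summand minimality can fail. In type V the failure is already present in the real expansion, and it recurs at a positive proportion of the digits. In types II, III and IV the real expansion is optimal. The failure then comes from the roots of unity among the poles of \eqref{eqn_gf}, and typically only the last few summands can be saved. These three types depend on the initial conditions of $H$. By contrast, Theorem \ref{thm_coin}(1) holds for every coin system of the given ratio.

In type V we have found the order of the typical excess but not its constant, and the exponents in our two bounds for $N(X)$ do not match. This leaves the following open.

\begin{question}
If $\sigma$ is of type V, does $\log N(X)/\log X$ converge? Does $E(m)$ have a constant multiple of $\log m$ as its normal order?
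\end{question}

In types III and IV the number of absorbed digits is an integer close to $\nu\log_\beta\log X$, which suggests an oscillating term.

\begin{question}
If $\sigma$ is of type III or IV, is $N(X)(\log X)^\nu/X$ asymptotic to a periodic function of $\log_\beta\log X$?
\end{question}

\appendix

\section{Proof of Theorem \ref{thm_real}}\label{appendix_real}

The argument follows the proof of Theorem 1 of \cite{De}. The step showing that $\beta$ is a Pisot number goes back to \cite{FS}.

\begin{proof}[Proof of Theorem \ref{thm_real}]
Let $\beta\in\M$ and $a=d(1,\beta)$, and let $x$ be a sum of $K$ powers of $\beta$. In any way of writing $x$ as a sum of at most $K$ powers, the largest lies in $[x/K,x]$. By induction there are only finitely many such ways, and we choose the lexicographically greatest. We claim that it is the $\beta$-expansion.

If not, there is a least $n$ such that the digits $v_1,v_2,\dots$ at the places $\beta^{n-1},\beta^{n-2},\dots$ satisfy $\sum_iv_i\beta^{-i}\geq1$. By the choice of $n$ we have $\sum_{i>j}v_i\beta^{-i}<\beta^{-j}$ for all $j\geq1$, and so $v\geq_{\mathrm{lex}}a$. If $\beta=\rho$, it follows that two of the exponents differ by at most $4$, and we apply one of the identities
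$$2=\rho^2+\rho^{-5},\quad 1+\rho=\rho^3,\quad 1+\rho^2=\rho^3+\rho^{-3},\quad 1+\rho^3=\rho^4+\rho^{-5},\quad 1+\rho^4=\rho^5.$$
Suppose instead that $a$ is weakly decreasing. If $v=a$, we replace these digits by $\beta^n$. Otherwise $v_j>a_j$ at the first place $j$ where $v$ and $a$ differ, and we apply
$$\sum_{i\leq j}a_i\beta^{-i}+\beta^{-j}\ =\ 1+\sum_{i\geq1}(a_i-a_{i+j})\beta^{-i-j},$$
whose right side has at most $1+a_1+\dots+a_j$ summands. In every case we obtain a lexicographically greater representation with no more summands, which is a contradiction.

Conversely, suppose $\beta$ has the stated property. Integers lie in $\M$, so we assume that $\beta$ is not an integer and put $q=\lfloor\beta\rfloor$. If $\beta>\sqrt2$, then $q+1<\beta^2$. The $\beta$-expansion of $q+1$ is thus $\beta+\sum_{i\geq1}b_i\beta^{-i}$, with $1\leq\sum_ib_i\leq q$. The sequence $a_i=q-b_1-\dots-b_{i-1}$ is non-negative, weakly decreasing and not constant, and
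$$(1-z)\Big(1-\sum_ia_iz^i\Big)\ =\ 1-(q+1)z+\sum_ib_iz^{i+1}$$
vanishes at $1/\beta$. Hence $(a_i)$ is a $\beta$-signature whose tails of positive index are less than $1$. It equals $d(1,\beta)$, and so $\beta\in\M$.

Now let $\beta\leq\sqrt2$. The expansion of $2$ is $\beta^i$ or $\beta^i+\beta^{-j}$ with $i,j\geq1$. So $\beta$ is an algebraic integer. A conjugate $\xi$ with $|\xi|=1$ would satisfy $\xi^i=1$, which is impossible. Suppose $\xi\neq\beta$ is a conjugate with $|\xi|>1$. For large $n$, the expansion of $\lceil\beta^n\rceil$ is $\beta^n$ plus finitely many distinct negative powers. Conjugating it shows that $\beta^n-\xi^n$ is bounded, which contradicts
$$(\beta^{n+1}-\xi^{n+1})-\xi(\beta^n-\xi^n)\ =\ (\beta-\xi)\beta^n.$$
Thus $\beta$ is a Pisot number. The only Pisot numbers not exceeding $\sqrt2$ are $\rho$ and the root $1.3802\ldots$ of $x^4-x^3-1$ (see \cite{Si,DP}). For the latter we have $\beta^2<2<\beta^3$ and $\beta^{-8}<2-\beta^2<\beta^{-7}$, so the expansion of $2$ has more than two summands. Hence $\beta=\rho$.
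\end{proof}

\end{document}
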